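\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}[thm]
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\df}{\operatorname{def}}

\title{The second-order term in the minimum number of arcs\\ of a $k$-dicritical digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_k(n)$ be the least number of arcs in a $k$-dicritical digraph on $n$ vertices. Conjectures of Ore and of Kostochka and Stiebitz predict that, for $k\ge4$ and $n\ge k+2$,
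\[d_k(n)=\Big(k-\frac2{k-1}\Big)(n-1)+2+\gamma(n-1),\]
where $\gamma$ is an explicit function of period $k-1$ whose values range from $0$ to about $k^2/4$. For large $k$ and every $n$, we prove this formula up to a factor $1-k^{-1/7}$ on the periodic term alone. For large $k$, we also prove the Kostochka--Stiebitz conjecture exactly, with its description of the extremal digraphs, whenever $k-1$ divides $n$.
\end{abstract}

\tableofcontents

\section{Introduction and results}

An \emph{$r$-dicolouring} of a digraph assigns one of $r$ colours to each vertex so that no directed cycle is monochromatic. The notion is due to Neumann-Lara~\cite{Neu82}. A digraph is \emph{$k$-dicritical} if it has no $(k-1)$-dicolouring, but all its proper subdigraphs have one. We write $d_k(n)$ for the least number of arcs in a $k$-dicritical digraph of order $n$, and $f_k(n)$ for the least number of edges in a $k$-critical graph of order $n$. Throughout the paper,
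\[r=k-1\qquad\text{and}\qquad\lambda=k-\frac2{k-1}.\]

For graphs, the linear term was found by Kostochka and Yancey.

\begin{thm}[\cite{KY14}]
For $k\ge4$, every $k$-critical graph $G$ of order $n$ satisfies $2|E(G)|\ge\lambda(n-1)+2$.
\end{thm}

The sparsest known critical graphs exceed this bound by a periodic term. For an integer $m$, let $p\in\{1,\dots,r\}$ be congruent to $m$ modulo $r$, and put
\[\gamma(m)=(r-p)\Big(p-\frac2r\Big).\]
Thus $\gamma(m)=0$ if $r$ divides $m$, and $r-3\le\gamma(m)\le r^2/4$ otherwise. Gallai~\cite{Gal63} proved that $2f_k(n)=(k-1)n+(n-k)(2k-n)-2$ for $k+2\le n\le2k-1$, and Kostochka and Stiebitz~\cite{KS99} proved that $f_k(2k)=k^2-3$. Haj\'os' construction gives $2f_k(n+r)\le2f_k(n)+\lambda r$. Replacing each edge of a $k$-critical graph by a \emph{digon} (two opposite arcs) gives a \emph{symmetric} $k$-dicritical digraph. Hence, for $k\ge4$ and $n\ge k+2$,
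\begin{equation}\label{eq:upper}
d_k(n)\le2f_k(n)\le\lambda(n-1)+2+\gamma(n-1).
\end{equation}
Ore's conjecture~\cite{Ore67} amounts to equality on the right. Equality on the left is conjectured too.

\begin{conj}[Kostochka and Stiebitz~\cite{KS20}]\label{conj:KS}
For $k\ge4$ and $n\ge k+2$, we have $d_k(n)=2f_k(n)$, and every $k$-dicritical digraph with $n$ vertices and $d_k(n)$ arcs is symmetric.
\end{conj}

Kostochka and Stiebitz~\cite{KS20} showed that $d_4(n)\ge(10n-4)/3$, and Picasarri-Arrieta and Stiebitz~\cite{PS23} confirmed the conjecture for $n\le2k-1$. For $k\ge5$ and large $n$, the best published bound is that of Aboulker and Vermande.

\begin{thm}[\cite{AV24}]\label{thm:AV}
For $k\ge5$, we have $d_k(n)\ge(k-\frac12-\frac1{k-1})n-k(\frac12-\frac1{k-1})$.
\end{thm}

Our main result matches the linear term of~\eqref{eq:upper} exactly, and its periodic term asymptotically, for every $n$.

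\begin{thm}\label{thm:main}
There is $k_0$ such that, for $k\ge k_0$, every $k$-dicritical digraph $G$ of order $n$ satisfies
\[|A(G)|\ge\lambda(n-1)+2+\big(1-k^{-1/7}\big)\gamma(n-1).\]
\end{thm}

So the three quantities in~\eqref{eq:upper} differ by at most $k^{-1/7}\gamma(n-1)$, however large $n$ is. When $n\equiv1\pmod r$ they coincide, and the proof shows that the extremal digraphs are symmetric. We can also settle Conjecture~\ref{conj:KS} in a residue class where the periodic term does not vanish.

\begin{thm}\label{thm:exact}
There is $k_0$ such that Conjecture~\ref{conj:KS} holds whenever $k\ge k_0$ and $k-1$ divides $n$.
\end{thm}

We use the potential method of~\cite{KY14}, which was adapted to digraphs in~\cite{KS20,AV24}. One obstacle there is that an auxiliary digon costs two arcs and may save only one. We overcome it by adding to the potential a term depending on the degeneracy of the arcs outside digons. The discharging stage is replaced by two inductions which colour one vertex at a time. The first produces the periodic term, with a loss of $O(\log k)$ arcs per vertex. The second shows that a minimal counterexample has far more than $\log k$ spare arcs per vertex, so this loss is negligible.

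\subsubsection*{Organisation of the paper}
Sections~\ref{sec:not} and~\ref{sec:tools} contain definitions and preliminary lemmas. The two inductions are in Section~\ref{sec:est}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}. Section~\ref{sec:concl} states what we do not prove.

\section{Notations}\label{sec:not}

\subsection{Generalities}
From now on $k$ is sufficiently large, and the constants hidden in $O(\cdot)$ are absolute. We fix
\[\eta=k^{-1/7},\qquad g=\lceil r^{17/20}\rceil,\qquad J=r^{1/6}.\]
Note that $J^4\le J^2\sqrt r=o(g)$, that $g=o(\eta r)$, and that $\ln r=o(\eta J)$.

Digraphs have no loops or parallel arcs. An \emph{oriented graph} is a digraph without digons. A \emph{clique} is a set of vertices pairwise joined by digons. The \emph{degree} $d(v)$ is the number of arcs incident with $v$. For disjoint sets $A$ and $B$, we write $a(A,B)$ for the number of arcs between them, in either direction. The \emph{degeneracy} $\dg(Q)$ of an oriented graph $Q$ is the largest minimum degree of a subgraph of $Q$, and is $0$ if $Q$ has no arc.

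\subsection{Systems}
Our induction takes place in a class slightly larger than that of digraphs. A \emph{system} $G$ consists of a simple graph $(V,E)$, an oriented graph $Q$, and a map $\pi:V(Q)\to V$ which sends the two ends of each arc to distinct vertices. The vertices of $Q$ are called \emph{nodes}, and isolated nodes are always discarded. A node lies \emph{over} its image. An arc lies over the pair of images of its ends, and is \emph{incident} with these two vertices. The \emph{weight} of an edge is $2$, that of an arc is $1$, and $\|G\|$ is the total weight.

A \emph{colouring} of $G$ is a proper $r$-colouring $\phi$ of $(V,E)$ such that $\phi\circ\pi$ is a dicolouring of $Q$. \emph{Subsystems} are obtained by deleting arcs, edges and vertices. For $R\subseteq V$, we write $G[R]$ for the subsystem induced by $R$ and $Q[R]$ for its oriented graph. A system is \emph{critical} if it is not colourable, but all its proper subsystems are. A $k$-dicritical digraph is a critical system whose weight is its number of arcs: the edges are its digons, $Q$ consists of the other arcs, and $\pi$ is the identity.

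The \emph{shadow} of $G$ is the digraph $D$ on $V$ with a digon for each edge, and an arc $\pi(u)\pi(v)$ for each arc $uv$ of $Q$. Clearly $|A(D)|\le\|G\|$. In a partial colouring of $G$, a vertex may receive any colour absent from its coloured out-neighbours in $D$, and likewise for in-neighbours. So, if $G$ is critical, all in- and out-degrees of $D$ are at least $r$, and $|V|\ge r+1$. In a critical system, moreover, every arc is on a directed cycle of $Q$, and no arc lies over an edge.

\subsection{Frames}
For $0\le\ell\le r$, an \emph{$\ell$-frame} is a digraph $Y$ with a distinguished clique $X=\{x_1,\dots,x_\ell\}$, its \emph{palette}. The other vertices are \emph{free}. The frame is \emph{minimal} if it has no $\ell$-dicolouring, but $Y-v$ has one for every free vertex $v$. In a minimal frame, free vertices have degree at least $2\ell$.

To \emph{fix} a free vertex at $c$ is to identify it with $x_c$, deleting loops and repeated arcs. Let $T$ be a set of free vertices of $Y$. A \emph{cascade} on $T$ is a sequence of minimal frames $Y_1,\dots,Y_q$ with the following properties. Their sets of free vertices $T_1,\dots,T_q$ partition $T$, and $Y_j$ is obtained from $Y$ by deleting $T_{j+1},\dots,T_q$ and fixing all the remaining free vertices outside $T_j$.

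\section{Tools}\label{sec:tools}

\subsection{Two numerical functions}

\begin{lem}\label{lem:gamma}
The function $\gamma$ is subadditive on $\mathbb Z$. For $0\le y<r$, we have $\gamma(-y)=\lambda y-y(y+1)$.
\end{lem}
\begin{proof}
For $1\le p,p'\le r$, the difference $\gamma(p)+\gamma(p')-\gamma(p+p')$ equals $2pp'-2$ if $p+p'\le r$, and $2(r-p)(r-p')$ otherwise. The second statement is immediate.
\end{proof}

Put $\err(0)=0$ and $\err(m)=8m\ln\frac{2mr}{m+r}$ for $m\ge1$. Then $0\le\err(m)\le8m\ln(2r)$.

\begin{lem}\label{lem:err}
For integers $a,b\ge0$, we have $\err(a+b)\ge\err(a)+\err(b)+2\min(a,b,r)$.
\end{lem}
\begin{proof}
Assume $1\le a\le b$. As $\err(m)/m$ increases with $m$,
\[\err(a+b)-\err(a)-\err(b)\ge8a\ln\frac{2a+2r}{2a+r}\ge\frac{4ar}{a+r}\ge2\min(a,r).\qedhere\]
\end{proof}

\subsection{Cascades and splits}
If acyclic sets of a digraph are contracted, every dicolouring of the result lifts to the original digraph. We use this twice.

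\begin{lem}\label{lem:cascade}
\begin{enumerate}
\item A minimal frame has a cascade on every set of free vertices.
\item The $r$-frame formed by the shadow of a critical system and a disjoint palette has a cascade on every set of free vertices.
\end{enumerate}
\end{lem}
\begin{proof}
Call the frame $Y$ and the set $T$. We use induction on $|T|$, the case $T=\varnothing$ being trivial. For the first statement, dicolour $Y-T$ and contract the colour classes. The resulting frame is not dicolourable, so it contains an induced minimal frame $Y_1$, with a set $T_1\neq\varnothing$ of free vertices. Follow $Y_1$ by a cascade on $T-T_1$.

For the second, do the same with a colouring $\phi$ of $G-T$, where $G$ is the system. A dicolouring of the contracted frame would extend $\phi$ to $G$, since a monochromatic edge or cycle of $G$ meeting $T$ projects to a non-trivial monochromatic closed walk.
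\end{proof}

Let $Y$ be a minimal frame with $m$ free vertices, and let $y$ be a free vertex not joined to $x_c$ by a digon. Fixing $y$ at $c$ gives a frame $Y'$ which is not dicolourable. Choose a minimal frame $Y_0=Y'[X\cup H]$, so $H\ne\varnothing$, and let $T$ be the set of free vertices of $Y'$ outside $H$. We call this a \emph{split} of $Y$ at $(y,c)$. It is \emph{small} if $|H|<\min(|T|,r)$. By Lemma~\ref{lem:err},
\begin{equation}\label{eq:split}
\err(m)\ge\begin{cases}\err(|H|)+\err(|T|+1)+2|H|&\text{if the split is small,}\\ \err(|H|)+\err(|T|)+2\min(|T|,r)+2&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Adding edges to a weighted set}

\begin{lem}[Lemma~17 in~\cite{KY14}]\label{lem:KY}
Let $i\ge1$ be an integer, and let the elements of a finite set $B$ have positive integer weights of sum at least $2i$. There is a graph on $B$ with at most $i$ edges such that, for every independent set $M$ with $|M|\ge2$, the set $B-M$ has weight at least $i$.
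\end{lem}

\section{Two bounds with a logarithmic loss}\label{sec:est}

\subsection{The periodic term}

For $\ell\ge1$, let $B_\ell(m)$ be the maximum of $\sum_j\binom{m_j}2$ over all partitions of $m$ into parts $m_j\le\ell$, and put $B_0=0$. This function is superadditive, and the maximum is attained when at most one part differs from $\ell$. For $0\le i\le m$,
\begin{equation}\label{eq:B}
B_\ell(m)\ge B_{\ell-1}(m-i)+\min\big(m-i,(\ell-1)i\big).
\end{equation}
This is trivial for $\ell=1$. For $\ell\ge2$, take an optimal partition of $m-i$ as above, pad it with zeros, and add $1$ to its $i$ largest parts.

For an $\ell$-frame $Y$ with $m$ free vertices, let $\df(Y)$ be $2\ell m$ minus the number of arcs having a free end.

\begin{lem}\label{lem:periodic}
Every minimal $\ell$-frame $Y$ with $m$ free vertices satisfies $\df(Y)\le2B_\ell(m)+\err(m)$.
\end{lem}
\begin{proof}
We use induction on $\ell$. A minimal $0$-frame is a single vertex, so let $\ell\ge1$. Let $\mu(Y)\le2m$ be the number of missing arcs between $x_\ell$ and the free vertices. We prove by induction on $m$ that, for some integer $0\le i\le m$,
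\begin{equation}\label{eq:def}
\df(Y)\le2B_{\ell-1}(m-i)+\min\big(2\ell i,\mu(Y)\big)-2i+\err(m).
\end{equation}
By~\eqref{eq:B}, this implies the lemma.

If $\mu(Y)=0$, then $Y-x_\ell$ is a minimal $(\ell-1)$-frame with the same value of $\df$, and $i=0$ works. Otherwise, take a split at some $(y,\ell)$. Let $e$ be the number of arcs between $x_\ell$ and $H$ which are in $Y_0$ but not in $Y$. Take a cascade $Y_1,\dots,Y_q$ on $T\cup\{y\}$ if the split is small, and on $T$ otherwise. For $0\le j\le q$, the frame $Y_j$ satisfies~\eqref{eq:def} with some integer $i_j$. Moreover, $\mu(Y)\ge e+\sum_{j=0}^q\mu(Y_j)$.

If the split is small, counting arcs gives $\df(Y)\le\sum_{j=0}^q\df(Y_j)+e$, and $e\le2|H|$. By~\eqref{eq:split}, we get~\eqref{eq:def} with $i=\sum_j i_j$.

Otherwise, let $b=a(y,X\cup H)$. Now $\df(Y)\le\sum_{j=0}^q\df(Y_j)+2\ell+e-b$. We have $b\ge e$, and $b\ge2\ell-2|T|$ because $d(y)\ge2\ell$. Therefore
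\[2\ell+e-b\le\min(2\ell,e+2|T|)\le\min(2\ell,e)+2\min(|T|,r).\]
By~\eqref{eq:split}, we get~\eqref{eq:def} with $i=1+\sum_j i_j$.
\end{proof}

\begin{corol}\label{cor:periodic}
The shadow $D$ of a critical system of order $n$ satisfies $|A(D)|\ge rn+\gamma(n-1)-8n\ln(2r)$.
\end{corol}
\begin{proof}
Let $p$ be the remainder of $n$ modulo $r$. Summing Lemma~\ref{lem:periodic} over a cascade on $V$ gives
\[|A(D)|\ge2rn-2B_r(n)-\err(n)=(r+1)n+p(r-p)-\err(n).\]
Finally, $\gamma(n-1)\le p(r-p)+r\le p(r-p)+n$.
\end{proof}

\subsection{Finding an almost isolated near-clique}

We next show that a sparse critical system contains a set which is almost a clique and almost isolated. For graphs, Kelly and Postle~\cite{KP23} found large cliques in sparse critical graphs by a probabilistic argument. We need to control the arcs leaving the set too, and we argue differently.

Let $Y$ be an $r$-frame with set of free vertices $S$, and let $Z\subseteq S$ be a set of vertices of degree at most $4r$. Fixing or deleting vertices increases no degree of a free vertex, so every frame derived from $Y$ inherits such a set by restriction. For $v\in S$, let $L(v)=\{c:vx_c\notin A(Y)\}$. We count two kinds of \emph{configurations}, whose vertices are distinct and belong to $Z$:
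\begin{itemize}
\item \emph{triples} $(u,v,c)$, where $uv\in A(Y)$ and $c\in L(v)-L(u)$;
\item \emph{quadruples} $(u,v,w,c)$, where $uv,uw\in A(Y)$, $vw\notin A(Y)$ and $c\in L(u)\cap L(v)\cap L(w)$.
\end{itemize}
A triple has \emph{value} $1/(40r)$ and a quadruple has value $1/(600r^2)$. For $T\subseteq S$, let $\Psi_Y(T)$ be the total value of the configurations with a vertex in $T$, and let $\eps_Y(T)=\sum_{v\in T}(d(v)-2r)$. We write $\Psi(Y)$ and $\eps(Y)$ when $T=S$.

\begin{lem}\label{lem:stable}
Every minimal $r$-frame $Y$ with $m$ free vertices satisfies $\eps(Y)\ge\Psi(Y)-\err(m)$.
\end{lem}
\begin{proof}
We use induction on $m$, and first examine cascades. An arc $zz'$ plays the role of $uv$ or $uw$ in at most $r$ triples and $8r^2$ quadruples. Fixing $z'$ removes at most one colour from $L(z)$, and this destroys at most $4r$ triples and $48r^2$ quadruples. The total value of all these configurations is less than $1/4$.

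Now let $Y_1,\dots,Y_q$ be a cascade on a set $U$, in any $r$-frame $Y$, and let $b$ be the number of arcs joining different parts of $U$. A configuration meeting $U$ either survives in some $Y_j$, or is charged as above to one of these $b$ arcs or to an arc between $U$ and $S-U$. Hence $\Psi_Y(U)\le\sum_j\Psi(Y_j)+(b+a(U,S-U))/4$. Also $\eps_Y(U)\ge\sum_j\eps(Y_j)+b$. So, if the lemma holds for the frames $Y_j$, then
\begin{equation}\label{eq:casc}
\eps_Y(U)\ge\Psi_Y(U)-\tfrac14a(U,S-U)-\err(|U|).
\end{equation}

Return to the minimal frame $Y$. A \emph{move} is a pair $(y,c)$ with $y\in S$ and $c\in L(y)$. If there is no move, then $\Psi(Y)=0$ and we are done. Given a move, let $Y'$ be obtained by fixing $y$ at $c$, and let $W$ be the number of free in-neighbours $u$ of $y$ with $c\notin L(u)$. Let $N_3$ and $N_4$ be the numbers of triples and quadruples of $Y$. The sum of $W$ over all moves is at least $N_3$. Each quadruple $(u,v,w,c)$ gives a new triple $(u,v,c)$ under the move $(w,c)$. A triple is destroyed by at most $2r+4r$ moves, and a quadruple by at most $3r+12r$. Thus
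\[\sum_{\text{moves}}\Big(\Psi(Y')+\frac W2-\Psi(Y)\Big)\ge\frac{N_3}2+\frac{N_4-6rN_3}{40r}-\frac{15rN_4}{600r^2}\ge0.\]
Take a split at a move with $\Psi(Y')+W/2\ge\Psi(Y)$. Each vertex of $H$ counted by $W$ loses an arc when $y$ is fixed. So the induction hypothesis gives
\begin{equation}\label{eq:H}
\eps_Y(H)\ge\Psi(Y_0)-\err(|H|)+a(H,T)+\max\big(0,W-a(y,T)\big).
\end{equation}

Suppose that the split is small. We have $\Psi(Y)\le\Psi(Y_0)+\Psi_Y(T\cup\{y\})+a(y,H)/4$. Adding~\eqref{eq:H} to~\eqref{eq:casc} for $U=T\cup\{y\}$ gives
\[\eps(Y)\ge\Psi(Y)-\tfrac12a(y,H)-\err(|H|)-\err(|T|+1),\]
and we conclude by~\eqref{eq:split}.

Suppose that the split is not small. The move creates no quadruple, and in each new triple $(u,v,c)$ the vertex $u$ is an in-neighbour of $y$. So at most $4r\,a(y,T)+a(H,T)$ new triples meet $T$, whence
\[\Psi(Y')\le\Psi(Y_0)+\Psi_Y(T)+\tfrac14\big(a(y,T)+a(H,T)\big).\]
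Add~\eqref{eq:H} to~\eqref{eq:casc} for $U=T$, bounding the maximum from below by $(W-a(y,T))/2$. This gives
\[\eps(Y)\ge\Psi(Y')+\tfrac12W-\big(a(y,T)-\eps_Y(\{y\})\big)-\err(|H|)-\err(|T|).\]
Since $a(y,T)-\eps_Y(\{y\})\le2\min(|T|,r)$, we conclude by~\eqref{eq:split} again.
\end{proof}

A set $K$ of vertices of a digraph is a \emph{near-clique} if $|K|=r+O(J)$, only $O(Jr)$ arcs are missing inside $K$, and only $O(Jr)$ arcs have exactly one end in $K$.

\begin{corol}\label{cor:clique}
Let $D$ be the shadow of a critical system of order $n$. If $|A(D)|\le(r+J)n$, then $D$ has a near-clique.
\end{corol}
\begin{proof}
Put $\eps(v)=d(v)-2r\ge0$, so that $\sum_v\eps(v)\le2Jn$. Let $Z$ be the set of all vertices of degree at most $4r$. Then $|Z|\ge n/2$, and $d(v)\le2\eps(v)$ for $v\notin Z$. For $u\in Z$, let $K_u=N^+(u)\cap Z$, and let $P_u$ be the number of arcs missing inside $K_u$.

The frame of Lemma~\ref{lem:cascade}(2) has $r\sum_uP_u$ quadruples. So~\eqref{eq:casc}, with $U=V$, gives $\sum_uP_u=O(Jrn)$. It follows that
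\[\eps(u)+|N^+(u)-Z|+\frac{P_u}r+\frac1r\sum_{v\in K_u}\eps(v)\]
has average $O(J)$ over $u\in Z$. Choose $u$ minimising it. Then $|K_u|=r+O(J)$ and $P_u=O(Jr)$. The degrees of the vertices of $K_u$ sum to $2r|K_u|+O(Jr)$, so $a(K_u,V-K_u)=O(Jr)$.
\end{proof}

\section{Minimum number of arcs in a $k$-dicritical digraph}\label{sec:main}

For an oriented graph $Q$, put $h(Q)=\min(g,\lceil\dg(Q)/2\rceil)$. We have $h(Q)\ge1$ if $Q$ has an arc. Deleting an arc, or any set of arcs at one node, decreases $\dg$ and $h$ by at most $1$.

Let $\Phi(m)=\lambda m+(1-\eta)\gamma(m)$. The \emph{potential} of a system is
\[\rho(G)=\Phi(|V|-1)+2+h(Q)-\|G\|.\]
It does not decrease when an edge or an arc is deleted. The following statement implies Theorem~\ref{thm:main}.

\begin{thm}\label{thm:system}
Every critical system $G$ satisfies $\rho(G)\le0$.
\end{thm}
\begin{proof}
Order systems by their number of vertices, and then by their number of arcs. Let $G$ be a smallest counterexample, let $n=|V|$, and let $D$ be its shadow. Write $\rho(R)=\rho(G[R])$, and call $R\subseteq V$ \emph{proper} if $r+1\le|R|<n$. Let $\delta$ be the minimum degree of $Q$, with $\delta=\infty$ if $Q$ has no arc, and put $s=\min(g,\lfloor\delta/2\rfloor)$. By minimality:
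\begin{equation}\label{eq:min}
\text{a smaller system $G'$ is colourable if $\rho(G'[W])>0$ whenever $|W|\ge r+1$.}
\end{equation}

\paragraph{Contracting a proper set.}
The following construction adapts the one in~\cite{KY14,AV24}. Let $R$ be proper and let $\phi$ be a colouring of $G[R]$. Delete the edges and arcs of $G[R]$. Replace each colour class $\phi^{-1}(c)$, empty or not, by one vertex $x_c$, and join $x_1,\dots,x_r$ pairwise by edges. If $Q[R]$ has no arc, keep the nodes distinct. Otherwise, merge the nodes over each $x_c$ into one node, delete repeated arcs, and replace each resulting digon by an edge. Finally, delete repeated edges.

The new system is not colourable, since a colouring of it would extend $\phi$ to $G$. Let $G^*$ be a critical subsystem of it, with oriented graph $Q^*$. Its vertex set consists of a non-empty set $S\subseteq V-R$ and of $y+1$ of the vertices $x_c$, where $y\ge0$ because $G$ is critical. As $G^*$ has fewer than $n$ vertices, $\rho(G^*)\le0$.

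For each edge or arc of $G^*$ incident with $S$, choose an edge, an arc, or a pair of arcs of $G$ from which it comes, and call these \emph{used}. Let $t$ be the weight of the unused edges and arcs of $G[R\cup S]$ incident with $S$. Then
\begin{equation}\label{eq:count}
\|G[R\cup S]\|\ge\|G[R]\|+\|G^*\|-y(y+1)+t.
\end{equation}
By Lemma~\ref{lem:gamma}, we have $\Phi(|R|+|S|-1)\le\Phi(|R|-1)+\Phi(|S|+y)+\Phi(-y)$ and $\Phi(-y)+y(y+1)=-\eta\gamma(-y)$. Therefore
\begin{equation}\label{eq:ext}
\rho(R\cup S)\le\rho(R)-2-\tau-\eta\gamma(-y),\qquad\text{where }\tau=t+h(Q^*)+h(Q[R])-h(Q[R\cup S]).
\end{equation}
If $y\ge1$, then $\tau+\eta\gamma(-y)\ge\eta(r-3)-g>g$.

Define the \emph{load} $\omega(u)$ of a vertex $u\in R$ as follows. Each edge from $u$ to $S$ contributes $2$, and each node over $u$ having $j\ge1$ arcs incident with $S$ contributes $j-1$. When $y=0$, let $x_c$ be the vertex of $G^*$ outside $S$, let $N=R-\phi^{-1}(c)$, and let $\omega(N)$ be the total load of $N$.

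\begin{claim}\label{clm:tau}
Suppose $y=0$. Then $\tau\ge\omega(N)$. Moreover, if $Q[R]$ has an arc, and a subgraph $Q_0$ of $Q[R\cup S]$ with minimum degree $\delta_0$ has a node over $S$, then
\begin{equation}\label{eq:Q0}
t+h(Q^*)\ge\min(g,\lceil\delta_0/2\rceil)-1+\omega(N).
\end{equation}
\end{claim}
\begin{proofclaim}
All edges and arcs between $N$ and $S$ are unused. So $t'=t-\omega(N)$ is the number of nodes over $N$ with an arc incident with $S$, plus the weight of the unused edges and arcs counted by $t$ which avoid $N$.

If $Q[R]$ has no arc, then $Q^*$ is obtained from $Q[R\cup S]$ by deleting at most $t'$ nodes and arcs. Hence $\tau\ge t-t'=\omega(N)$.

Suppose that $Q[R]$ has an arc. Since nodes were merged, a node over $S$ has at most two used arcs incident with $R$. It has at most $t'$ unused arcs in $Q[R\cup S]$, since $Q$ is oriented. The nodes of $Q_0$ over $S$ thus show that $\dg(Q^*)\ge\delta_0-2-t'$, which gives~\eqref{eq:Q0}. Now take a subgraph of minimum degree $\dg(Q[R\cup S])$. If it has a node over $S$, then~\eqref{eq:Q0} gives
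\begin{equation}\label{eq:inner}
\tau\ge\omega(N)+h(Q[R])-1\ge\omega(N).
\end{equation}
Otherwise $h(Q[R\cup S])=h(Q[R])$, and $\tau\ge t\ge\omega(N)$.
\end{proofclaim}

So $\rho(R\cup S)\le\rho(R)-2$ in all cases. Since $\rho(V)>0$, downward induction on $|R|$ shows that
\begin{equation}\label{eq:two}
\rho(R)>2\quad\text{for every proper set }R.
\end{equation}

\begin{claim}\label{clm:three}
No node has three arcs lying over the same pair of vertices.
\end{claim}
\begin{proofclaim}
Otherwise, replace these arcs by an edge. The new system is smaller and not colourable. In a set containing both vertices, the weight drops by at least $1$ and $h$ drops by at most $1$. Other sets are unaffected. This contradicts~\eqref{eq:min}.
\end{proofclaim}

Call a proper set $R$ \emph{tight} if $\rho(R)\le s+1$ and every proper set has potential greater than $\rho(R)-2$. By~\eqref{eq:ext}, if $R$ is tight, then for every $\phi$ we have
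\begin{equation}\label{eq:tight}
S=V-R,\qquad y=0,\qquad\tau<\rho(R)-2\le s-1.
\end{equation}
In particular, the loads do not depend on $\phi$. Call $R$ \emph{mixed} if $Q[R]$ has an arc and some node lies over $V-R$.

\begin{claim}\label{clm:mixed}
Let $R$ be tight and mixed, and put $\theta=\rho(R)-1-h(Q[R])$. Then $\theta>0$, and at most one vertex of $R$ has load at least $\theta$.
\end{claim}
\begin{proofclaim}
Take any $\phi$. Applying~\eqref{eq:Q0} to $Q_0=Q$ gives $t+h(Q^*)\ge s-1>\tau$, so $h(Q)>h(Q[R])$. Thus~\eqref{eq:inner} holds, and with~\eqref{eq:tight} it gives $\omega(N)<\theta$. By~\eqref{eq:min} and~\eqref{eq:two}, the system $G[R]$ remains colourable after adding any one edge. So, given two vertices of $R$, we can choose $\phi$ so that one of them is in $N$.
\end{proofclaim}

\begin{claim}\label{clm:gap}
Every proper set has potential greater than $s$.
\end{claim}
\begin{proofclaim}
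Let $R$ be a proper set of minimum potential, and suppose $\rho(R)\le s$. Then $R$ is tight, and $s\ge3$ by~\eqref{eq:two}.

Suppose first that $R$ is mixed, and put $\Delta=s-h(Q[R])$. Then $\Delta\ge\theta+1$, so $\Delta\ge2$ and $\dg(Q[R])\le2h(Q[R])$. Some node over $R$ therefore has at least $\delta-2h(Q[R])\ge2\Delta$ arcs incident with $S$. Let $u$ be its image. There are nodes over $R-u$, as $Q[R]$ has an arc, and one of them is adjacent to at most $2h(Q[R])$ of the others. By Claim~\ref{clm:three}, this node has at least $2\Delta-2$ arcs incident with $S$. So two vertices have load at least $2\Delta-3\ge\Delta-1\ge\theta$, contradicting Claim~\ref{clm:mixed}.

Hence $R$ is not mixed. Let $B$ be the set of vertices of $R$ joined to $S$ by an edge or an arc, and give $u\in B$ the weight $\lfloor\omega(u)/2\rfloor$. A node over $R$ has either no arc or at least $\delta\ge6$ arcs incident with $S$. So the weight of $u$ is at least a third of the weight of the edges and arcs between $u$ and $S$. As $x_c$ has degree at least $2r$ in the shadow of $G^*$, the weight of $B$ is at least $2r/3$.

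Let $i=\lceil\rho(R)/2\rceil-1$, so that $i\ge1$ and $\rho(R)-2\le2i<\rho(R)\le g$. Add to $G[R]$ the at most $i$ edges given by Lemma~\ref{lem:KY}. By~\eqref{eq:min} and the choice of $R$, the result has a colouring $\phi$. Contract $R$ with this $\phi$. The set $B-N$ is independent in the added graph. It has at least two vertices, as otherwise $G^*$ would be isomorphic to a proper subsystem of $G$. Hence $\tau\ge\omega(N)\ge2i\ge\rho(R)-2$, contradicting~\eqref{eq:tight}.
\end{proofclaim}

In the next claim we turn the arcs on one side of a node into edges, an operation taken from~\cite{AV24}.

\begin{claim}\label{clm:s}
We have $s=g$, that is, $\delta\ge2g$.
\end{claim}
\begin{proofclaim}
Suppose that $s=\lfloor\delta/2\rfloor<g$, and let $v$ be a node of degree $\delta$. Reversing $Q$ if necessary, assume that $v$ has out-degree at most $s$. Form $G'$ by deleting $v$ and adding an edge $\pi(v)\pi(w)$ for each out-neighbour $w$ of $v$. This system is smaller than $G$ and not colourable. So $\rho(G'[W])\le0$ for some $W$ with $|W|\ge r+1$.

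If $\delta$ is odd, then $\|G'\|\le\|G\|-1$. If $\delta$ is even, then $\|G'\|\le\|G\|$ and $h(Q-v)=h(Q)$: either $\dg(Q)>\delta$ and $\dg(Q-v)=\dg(Q)$, or $\dg(Q)=\delta$ and $\dg(Q-v)\ge\delta-1$. In both cases $\rho(G')\ge\rho(G)>0$, so $W$ is proper.

Let $a^+$ and $a^-$ be the out- and in-degree of $v$ in $Q[W]$. Then
\[\max(s,2)<\rho(W)\le a^+-a^-+h(Q[W])-h(Q[W]-v)\le s+1.\]
This forces $a^+=s\ge2$, $a^-=0$ and $h(Q[W]-v)=h(Q[W])-1$. So $W$ is mixed, and it is tight by Claim~\ref{clm:gap}. Put $\Delta=s-h(Q[W])$, so that $\Delta\ge\theta>0$.

The node $v$ has at least $s$ arcs incident with $V-W$, so $\pi(v)$ has load at least $s-1\ge\Delta$. Among the nodes over $W-\pi(v)$, one is adjacent to at most $2h(Q[W])-2$ of the others. By Claim~\ref{clm:three}, it has at least $2\Delta$ arcs incident with $V-W$. Its image has load at least $2\Delta-1\ge\Delta$, contradicting Claim~\ref{clm:mixed}.
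\end{proofclaim}

\begin{claim}\label{clm:simple}
No two arcs lie over the same pair of vertices. In particular, every digon of $D$ comes from an edge.
\end{claim}
\begin{proofclaim}
Otherwise, replace two such arcs by an edge. The new system is smaller and not colourable. Since $\delta\ge2g$, its oriented graph has degeneracy at least $2g-1$ (if the two arcs share a node, discard that node). So the potential of $V$ does not decrease. That of a proper set decreases by at most $2$. This contradicts~\eqref{eq:min} and~\eqref{eq:two}.
\end{proofclaim}

\begin{claim}\label{clm:dense}
We have $|A(D)|>(r+J)n$.
\end{claim}
\begin{proofclaim}
Otherwise, by Corollary~\ref{cor:clique}, $D$ has a near-clique $K$. Until the last paragraph of this proof, arcs and neighbours are those of $D$. For $v\in K$, let $b(v)$ be $a(v,V-K)$ plus the number of arcs missing at $v$ inside $K$. Then $\sum_{v\in K}b(v)=O(Jr)$. Removing $O(J)$ vertices from $K$ leaves a near-clique and increases each $b(v)$ by $O(J)$. So we may assume that $b(v)\le r/10$ for all $v\in K$.

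\emph{Step 1: making $K$ a clique.} We use the familiar device of giving equal colours to non-adjacent pairs in a dense set, as in Reed~\cite{Ree98}. Choose an integer $q=O(J)$ such that at least $0.99|K|$ vertices of $K$ have out-degree less than $r+q$. Suppose that $K$ contains $2q$ disjoint pairs which are not digons. Colour $G-K$. Give each pair its own colour, absent from the at most $r/5$ neighbours of the pair outside $K$.

Call an uncoloured vertex \emph{good} if its out-degree is less than $r+q$ and its out-neighbourhood contains at least $q$ of the pairs. For each pair, at most $r/5$ vertices of $K$ outside it fail to have both its vertices as out-neighbours. So there are at least $0.99|K|-2r/5-4q\ge r/2$ good vertices. Colour the rest of $K$ one vertex at a time, with the good vertices last. A vertex which is not good has at most $r/10+|K|-r/2<r$ coloured out-neighbours. A good vertex sees fewer than $r$ colours on its out-neighbours. Thus $G$ is colourable, a contradiction.

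After removing $O(J)$ more vertices, we may therefore assume that $K$ is a clique, with $b(v)\le r/4$ for all $v\in K$.

\emph{Step 2: the obstruction to colouring $K$.} Let $\phi$ be a colouring of $G-K$. For $v\in K$, let $F(v)$ be the set of colours appearing on both an in-neighbour and an out-neighbour of $v$ outside $K$. We cannot give the vertices of $K$ distinct colours avoiding these sets. By Hall's theorem, there is a non-empty set $U\subseteq K$ such that $C=\bigcap_{v\in U}F(v)$ satisfies $|U|+|C|\ge r+1$. As $|C|\le r/4$, we have $|U|\ge3r/4$. Hence $|C|\le\sum_vb(v)/|U|=O(J)$. It follows that $|K-U|<j$ for some integer $j=O(J)$ which does not depend on $\phi$.

\emph{Step 3: choosing $\phi$.} For $z\notin K$, let $M_z$ be the set of vertices of $K$ with no arc to $z$. Call $z$ \emph{out-popular} if $|M_z|\le J\sqrt r$, and define \emph{in-popular} dually. Order $K$ by increasing $b$. In any set $M\subseteq K$ with $|M|\ge2j$, the first $j$ vertices satisfy $b(v)=O(Jr/|M|)$.

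Let $Z^+$ be the set of out-neighbours, outside $K$, of the first $j$ vertices of $K$. Then $|Z^+|=O(J^2)$. For each $z\in Z^+$ which is not out-popular, add edges from $z$ to all out-neighbours, outside $K$, of the first $j$ vertices of $M_z$. This takes $O(J^2)$ edges if $|M_z|\ge r/2$. Only $O(J)$ vertices $z$ have $|M_z|<r/2$, and each of them takes $O(J\sqrt r)$ edges. Add the dual set of edges for in-neighbours. Finally, join pairwise the $O(J)$ vertices which are out-popular or in-popular. We have added $O(J^4+J^2\sqrt r)=o(g)$ edges. By~\eqref{eq:min} and Claims~\ref{clm:gap} and~\ref{clm:s}, $G-K$ has a colouring $\phi$ which respects all of them.

Take $U$ and $C$ as in Step 2, and let $c\in C$. The set $U$ contains one of the first $j$ vertices of $K$, so some $z\in Z^+$ has colour $c$. If $z$ were not out-popular, $U$ would contain one of the first $j$ vertices of $M_z$, and an added edge at $z$ would be monochromatic. So $c$ appears on an out-popular vertex, and dually on an in-popular vertex. The last set of added edges forces these to be the same vertex $z_c$.

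Choose a set $R$ of $r+1$ vertices in $U\cup\{z_c:c\in C\}$. Only $O(J^2\sqrt r)=o(g)$ arcs are missing from $D[R]$. By Claim~\ref{clm:simple}, and since no arc of $Q$ lies over an edge, $Q[R]$ has $o(g)$ arcs. As $\Phi(r)+2=r(r+1)$, we get $\rho(R)<g$. So $R=V$ by Claims~\ref{clm:gap} and~\ref{clm:s}. By Claim~\ref{clm:simple}, two vertices not joined by an edge could share a colour. Hence $(V,E)$ is complete, $Q$ has no arc, and $\rho(G)=0$, a contradiction.
\end{proofclaim}

We can now conclude. Since $\rho(G)>0$ and $g+2\le n$,
\[|A(D)|\le\|G\|<(r+2)n+(1-\eta)\gamma(n-1).\]
With Claim~\ref{clm:dense}, this gives $\gamma(n-1)>(J-2)n$. With Corollary~\ref{cor:periodic}, it gives $\eta\gamma(n-1)<(2+8\ln(2r))n$. So $\eta(J-2)<2+8\ln(2r)$, which is false for large $k$.
\end{proof}

\section{Orders divisible by $k-1$}\label{sec:exact}

We now run the argument of Section~\ref{sec:main} a second time, with $f_k$ itself in the potential and with Theorem~\ref{thm:system} available.

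\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Call a system or a vertex set of order $m\ge r+1$ \emph{light} if $m\equiv1\pmod r$, and \emph{heavy} if $m\equiv0\pmod r$. In the heavy case, put $\Gamma(m)=2f_k(m)-\lambda(m-1)-2$. By Haj\'os' construction, $\Gamma$ is non-increasing. By~\eqref{eq:upper} and Theorem~\ref{thm:main},
\[(1-\eta)\gamma(-1)\le\Gamma(m)\le\gamma(-1)<r.\]
For any system, put $\sigma(G)=\lambda(|V|-1)+2-\|G\|$. The \emph{bonus} of a light system is $h(Q)$, and its potential is still $\rho=\sigma+h(Q)$. The bonus of a heavy system is $\min(1,h(Q))$, and we redefine its potential as
\[\rho(G)=\sigma(G)+\Gamma(|V|)+\min(1,h(Q)).\]
It suffices to show that every heavy critical system has $\rho\le0$, since a non-symmetric digraph then has more than $2f_k(n)$ arcs. Light critical systems have $\rho\le0$ by Theorem~\ref{thm:system}.

Let $G$ be a smallest heavy counterexample. Then $\sigma(G)>-r-1$, and $Q$ has an arc by the definition of $f_k$. We keep the notation of Section~\ref{sec:main}.

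\paragraph{Only light and heavy sets matter.}
When a proper set $R$ is contracted, \eqref{eq:count} gives
\begin{equation}\label{eq:sigma}
\sigma(R\cup S)\le\sigma(R)+\sigma(G^*)-\gamma(-y)-2-t,
\end{equation}
and Theorem~\ref{thm:system} gives $\sigma(G^*)\le-(1-\eta)\gamma(|S|+y)$. Iterating, we get $\sigma(V)\le\sigma(R)-(1-\eta)\gamma(n-|R|)$ for every proper $R$.

Suppose that $\sigma(R)\le g+1-(1-\eta)\gamma(|R|-1)$, and consider the four integers
\begin{equation}\label{eq:four}
|R|-1,\qquad|S|+y,\qquad-y,\qquad n-|R\cup S|.
\end{equation}
Their sum is $n-1\equiv-1\pmod r$. If two of them were not divisible by $r$, we would have $\sigma(V)\le g+1-2(1-\eta)(r-3)<-r-1$. So exactly one of them is not divisible by $r$, and in particular $R$ is light or heavy.

Every system to which we applied~\eqref{eq:min} lives on a subset of $V$ and increases the weight of each vertex set by at most $g$. By Theorem~\ref{thm:system} and the previous paragraph, its critical subsystems are light or heavy. So~\eqref{eq:min} holds for these systems with $W$ restricted to light and heavy sets. From now on, proper sets are required to be light or heavy.

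\paragraph{Contracting a proper set.}
Let $R$ be proper with $\rho(R)\le g+1$, so that the conclusion about~\eqref{eq:four} applies. If $R\cup S$ is light, then $R$ and $G^*$ are light and $y=0$. In this case $\rho(R\cup S)\le\rho(R)-2$, exactly as in Section~\ref{sec:main}.

Otherwise $R\cup S$ is heavy, and exactly one of the following holds: $R$ is heavy, $G^*$ is heavy, or $y=1$. Let $\beta$, $\beta^*$ and $\beta'$ be the bonuses of $G[R]$, $G^*$ and $G[R\cup S]$. By~\eqref{eq:sigma} and the properties of $\Gamma$,
\[\rho(R\cup S)\le\rho(R)-2-\tau,\qquad\text{where now }\tau=t+\beta^*+\beta-\beta'.\]
We have $\tau\ge0$, because $\beta'\le1$, and $t=\beta^*=\beta=0$ forces $\beta'=0$. Hence~\eqref{eq:two} still holds.

\paragraph{Tight sets.}
Let $R$ be tight. Then $S=V-R$, $\beta'=1$ and $\tau<\rho(R)-2\le s-1$. We only need the tight sets which occur in Claims~\ref{clm:gap} and~\ref{clm:s}. For these, either $\rho(R)\le s$, or the bonus of $R$ drops when a node $v$ is deleted. We exclude two situations.
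\begin{enumerate}
\item \emph{$R$ is light and no node lies over $S$.} Then $\beta\ge s$, so $\tau\ge s-1$, a contradiction.
\item \emph{$G^*$ is light and some node lies over $S$.} If $Q[R]$ has no arc, then $t+\beta^*\ge s$, a contradiction. Otherwise, each node over $S$ has at most $2(y+1)$ used arcs incident with $R$. So $t+\beta^*\ge s-1-y$ and $\tau\ge s-2-y+\beta$. This is a contradiction unless $y=\beta=1$ and $\rho(R)>s$.

When $\beta=1$ and $\rho(R)>s$, all arcs of $Q[R]$ contain $v$. For such a set we change the contraction, merging nodes only in the colour class of $\pi(v)$. The result is still not colourable, and~\eqref{eq:count} still holds. We still have $S=V-R$, since further merging preserves non-colourability of each induced subsystem. Each node which is not over that class now loses at most two arcs besides the unused ones. So, if $G^*$ is light, then $t+\beta^*\ge s-1$ and $\tau\ge s-1$, a contradiction.
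\end{enumerate}
It follows that $y=0$, since $y=1$ makes both $R$ and $G^*$ light. If $R$ is mixed, then $G^*$ is heavy, so $R$ is light and
\[\tau\ge t+\beta-1\ge\omega(N)+h(Q[R])-1.\]
If $R$ is not mixed, then $\tau\ge\omega(N)$. Indeed, either $\beta+\beta^*\ge1$, or some arc is unused and $t\ge\omega(N)+1$.

\paragraph{End of the proof.}
These two bounds on $\tau$ replace Claim~\ref{clm:tau} in the proofs of Claims~\ref{clm:mixed}, \ref{clm:gap} and~\ref{clm:s}. The only other change is the inequality $\rho(G')\ge\rho(G)$ in Claim~\ref{clm:s}. It now holds because $\|G'\|\le\|G\|$ and $Q-v$ has an arc, as $Q$ contains a directed cycle. The proofs of Claims~\ref{clm:three}, \ref{clm:simple} and~\ref{clm:dense} apply unchanged, with the bonus in place of $h$. Thus $\|G\|\ge|A(D)|>(r+J)n$, which contradicts $\sigma(G)>-r-1$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The statement one would like is equality throughout~\eqref{eq:upper} for all $k\ge4$, with only symmetric extremal digraphs. We fall short of it in two ways. Our proofs require $k$ to be very large, and Theorem~\ref{thm:main} loses the factor $1-k^{-1/7}$ on the periodic term. We have not optimised the exponent. The factor is used twice: it gives the gain $\eta\gamma(-y)$ in~\eqref{eq:ext}, and it absorbs the loss in Corollary~\ref{cor:periodic}. An exact formula obtained along these lines would need a further argument at both places.

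\end{document}
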